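# Hadwiger's conjecture for all link graphs, with totally odd clique subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jia and Wood proved Hadwiger's conjecture for the $\ell$-link graph $\mathbb L_\ell(G)$ under various restrictions on $\ell$ and $G$. We prove it for every $\ell\ge1$, every multigraph $G$, and every induced subgraph of $\mathbb L_\ell(G)$. For $\ell\ge2$ we show that every $t$-chromatic $\ell$-link graph or $\ell$-path graph contains a subdivision of $K_t$ in which all paths have odd length. For $t\ge 6$ the subdivision can be chosen induced. These graphs therefore satisfy Hajós' conjecture and the odd Hadwiger conjecture. We also determine their chromatic number, in terms of $\ell$ and $\chi(G)$, up to an absolute additive constant.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. An *$\ell$-link* of $G$ is a walk of length $\ell$ in which consecutive edges are different, identified with its reverse. The *$\ell$-link graph* $\mathbb L_\ell(G)$ has the $\ell$-links as vertices. Two of them are adjacent if they are the initial and final segments of an $(\ell+1)$-link. Edge multiplicities in $\mathbb L_\ell(G)$ play no role here, and we ignore them. Thus $\mathbb L_0(G)$ is $G$, and $\mathbb L_1(G)$ is the line graph of $G$.

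As in [6], the *$\ell$-path graph* $\mathbb P_\ell(G)$ is the subgraph of $\mathbb L_\ell(G)$ induced by the links that are paths.

We say that $H$ *satisfies Hadwiger's conjecture* if it has a $K_{\chi(H)}$-minor, and *Hajós' conjecture* if it contains a subdivision of $K_{\chi(H)}$. A subdivision is *totally odd* if every edge is replaced by a path of odd length. A totally odd subdivision of $K_t$ gives an odd $K_t$-minor, which is what the odd Hadwiger conjecture asks for.

### Previous results

Robertson, Seymour and Thomas [14] proved Hadwiger's conjecture for graphs of chromatic number at most 6. Reed and Seymour [13] proved it for line graphs of multigraphs. Thomassen [15] and Zang [16] proved that every 4-chromatic graph contains a totally odd subdivision of $K_4$.

For general graphs, Hajós' conjecture was disproved by Catlin [1], and the odd Hadwiger conjecture by Kühn, Sauermann, Steiner and Wigderson [8]. A 2026 preprint of OpenAI [11] disproves Hadwiger's conjecture itself.

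For $\ell\geq 2$, the best results I know of are those of Jia and Wood [6]; see also [5]. Write $\Delta$ for the maximum degree of $G$ and $d$ for its degeneracy. They proved Hadwiger's conjecture for $\mathbb L_\ell(G)$ in each of these cases:

1. $\ell\ge1$ and $G$ is biconnected;
2. $\ell\ge2$ is even;
3. $d\ge3$ and $\ell>2\log_{1.5}\frac{\Delta-2}{d-2}+3$;
4. $\Delta\ge3$ and $\ell>2\log_{1.5}(\Delta-2)-3.83$;
5. $\Delta\le5$.

This leaves the conjecture unresolved for each odd $\ell\ge3$. For path graphs they obtain the same cases under the extra assumption that $G$ has girth greater than $\ell$. Their upper bounds on $\chi(\mathbb L_\ell(G))$ are roughly $(2/3)^{\ell/2}\chi(G)+3$ for even $\ell$ and $(2/3)^{(\ell-1)/2}\chi'(G)+3$ for odd $\ell$, where $\chi'$ is the chromatic index.

### New results

Our main theorem removes all of these restrictions and strengthens the conclusion.

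**Theorem 1.** *Let $\ell\ge2$, let $G$ be any graph, let $H$ be $\mathbb L_\ell(G)$ or $\mathbb P_\ell(G)$, and let $t=\chi(H)$. Then $H$ contains a totally odd subdivision of $K_t$. If $t\ge6$, or if $t=5$ and $\ell\ge3$, the subdivision can be chosen to be an induced subgraph of $H$.*

The proof does not use the Four Colour Theorem. For minors, we can also pass to arbitrary induced subgraphs.

**Theorem 2.** *For every $\ell\ge1$ and every graph $G$, every induced subgraph of $\mathbb L_\ell(G)$ satisfies Hadwiger's conjecture.*

Both ranges of $\ell$ are best possible. Theorem 1 fails for $\ell=1$: the line graph of a 5-cycle with every edge tripled is 8-chromatic and has no subdivision of $K_8$ [1]. Theorem 2 fails for $\ell=0$ by [11].

To state the colouring bounds, put
$$T_0(x)=x,\qquad T_{j+1}(x)=2^{T_j(x)},\qquad b(c)=\binom{c}{\lfloor c/2\rfloor}.$$

**Theorem 3.** *Let $\ell\ge2$, and let $H$ be $\mathbb L_\ell(G)$ or $\mathbb P_\ell(G)$.*

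*(a) If $c\ge5$ and $\chi(G)\le T_{\ell-1}\big(\tfrac25 b(c)\big)$, then $\chi(H)\le c$.*

*(b) If $c\geq1$ and $\chi(H)\le c$, then $\chi(G)\le T_{\ell-1}\big(\tfrac85 b(c)\big)$.*

*(c) Let $y$ be the least real number with $y\ge1$ and $T_\ell(y)\ge\chi(G)$. Then*
$$\chi(H)=y+\tfrac12\log_2 y+O(1),$$
*where the implied constant is independent of $\ell$ and $G$.*

*(d) If $\ell\ge6$ and $\chi(G)\le T_{\ell-3}(3)$, then $H$ is 3-colourable. If $\chi(G)>T_\ell(3)$, then it is not.*

In (c), $y$ is the $\ell$-fold iterated logarithm of $\chi(G)$, truncated below at 1. By (d), link graphs become 3-colourable at $\ell=\log^*\chi(G)+O(1)$. The corresponding bound in [6] is logarithmic in $\chi(G)$ or $\chi'(G)$, according to the parity of $\ell$.

### Method and credit

We show that $\chi(\mathbb L_\ell(G))\ge5$ forces $\chi(G)$ to be large. We then build the subdivision from paths and cycles through a single vertex of a colour-critical subgraph of $G$.

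The colouring arguments adapt known ideas. Theorem 3(b) is the classical line-digraph argument [4, 12]. The upper bounds use the bit trick of Cole and Vishkin [2] and colour reduction by antichains [4, 10, 12]. Kohonen, Korhonen, Purcell, Suomela and Uznański [7] gave a reversal-invariant colour reduction on paths, which amounts to colouring 2-links. For even $\ell$, iterating their rule already gives upper bounds of the strength of (c).

The new point in Section 3 is a reduction that increases the length by one while keeping track of reversal. It gives bounds for odd $\ell$ that depend on $\chi(G)$ rather than on the degrees of $G$.

## 2. Notation

Write $[c]=\{1,\dots,c\}$. A *$j$-arc* is a walk $(v_0,e_1,v_1,\dots,e_j,v_j)$ with $e_i\ne e_{i+1}$ for all $i$. The reverse of an arc $A$ is $\bar A$, so a link is a set $\{A,\bar A\}$. If $j\ge1$ then $A\ne\bar A$, since otherwise the middle edge would be a loop or the two middle edges would coincide.

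For a $(j+1)$-arc $Q$, let $Q^-$ and $Q^+$ be its initial and final $j$-arcs. Write $A\to B$ if $A=Q^-$ and $B=Q^+$ for some arc $Q$. Two links are adjacent exactly when they have orientations $A,B$ with $A\to B$. Link graphs have no loops: $A\to A$ would force $v_0=v_1$, and $A\to\bar A$ would force $Q=\bar Q$.

If $\ell\ge1$ and $F$ is a subgraph of $G$, then $\mathbb P_\ell(F)$ is an *induced* subgraph of $\mathbb P_\ell(G)$. This is because every edge of an $(\ell+1)$-arc $Q$ lies in $Q^-$ or $Q^+$.

For $c\ge4$, let $\mathcal S_c$ be the family of $\lfloor c/2\rfloor$-subsets of $[c]$ that contain 1, and put
$$a(c)=|\mathcal S_c|=\binom{c-1}{\lfloor c/2\rfloor-1}=\frac{\lfloor c/2\rfloor}{c}\,b(c)\ \ge\ \tfrac25\, b(c).$$
We have $a(4)=3$, $a(5)=4$, $a(6)=10$, and $a(c)\ge\binom{c-1}2$ for $c\ge6$.

## 3. Colouring link graphs

For $j\ge1$, a *signed $m$-colouring of the $j$-arcs* is a map $f$ from the $j$-arcs of $G$ to $\{\pm1,\dots,\pm m\}$ such that
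$$f(\bar A)=-f(A)\quad\text{for all }A,\qquad f(A)\ne f(B)\quad\text{whenever }A\to B.$$
Put
$$\varphi(m)=\tfrac12\left(\binom{2m}{m}-2^m\right).$$

**Lemma 4.** *Let $j\ge1$, $m\ge 2$ and $c\ge4$.*

*(i) If $\chi(G)\le2^m$, then the 1-arcs have a signed $m$-colouring.*

*(ii) If the $j$-arcs have a signed $\varphi(m)$-colouring, then the $(j+1)$-arcs have a signed $m$-colouring.*

*(iii) If the $j$-arcs have a signed $a(c)$-colouring, then $\chi(\mathbb L_{j+1}(G))\le c$.*

*Proof.* (i) Take a proper colouring $\sigma:V(G)\to\{-1,1\}^m$. For a 1-arc $(u,e,v)$, let $i$ be the first coordinate in which $\sigma(u)$ and $\sigma(v)$ differ, and set $f(u,e,v)=i\,\sigma_i(v)$. Reversal changes the sign. An arc entering $v$ has a colour of the form $i\sigma_i(v)$, and an arc leaving $v$ has a colour of the form $-i'\sigma_{i'}(v)$. These are never equal.

(ii) Let $X=\{\pm1,\dots,\pm m\}$. The map $S\mapsto S^*=X\setminus(-S)$ is an involution on the $m$-subsets of $X$. Its fixed points are the $2^m$ sets containing exactly one of $i,-i$ for each $i$. It therefore has $\varphi(m)$ orbits of size two. Identify these orbits with the pairs of opposite colours in the given colouring. Each $j$-arc $A$ now has an $m$-set $S(A)\subseteq X$, with $S(\bar A)=S(A)^*$, and $S(A)\ne S(B)$ whenever $A\to B$.

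For a $(j+1)$-arc $Q$, the set $U(Q)=S(Q^+)\setminus S(Q^-)$ is nonempty, and
$$U(\bar Q)=S(Q^-)^*\setminus S(Q^+)^*=-U(Q).$$
Since $Q\ne\bar Q$, we can choose $g(Q)\in U(Q)$ for all $Q$ so that $g(\bar Q)=-g(Q)$. If $Q\to R$, then $Q^+=R^-$. The set $S(Q^+)=S(R^-)$ contains $g(Q)$ but not $g(R)$, so $g(Q)\neq g(R)$.

(iii) The members of $\mathcal S_c$ and their complements form an antichain of $2a(c)$ sets. Indeed, a complement omits 1 and has at least $\lfloor c/2\rfloor$ elements, so it is incomparable with every member of $\mathcal S_c$. Identify the positive colours with the members of $\mathcal S_c$, and their negatives with the respective complements. Each $j$-arc $A$ now has a set $S(A)$, with $S(\bar A)=[c]\setminus S(A)$.

For a $(j+1)$-arc $Q$, the set $U(Q)=S(Q^+)\setminus S(Q^-)$ is nonempty, and $U(\bar Q)=U(Q)$. Colour the link $\{Q,\bar Q\}$ by $\min U(Q)$. This colouring is proper, exactly as in (ii). ∎

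**Corollary 5.** *Let $c\ge4$ and $\ell\ge2$. Define $m_1=a(c)$ and $m_{j+1}=\varphi(m_j)$. If $\chi(G)\le2^{m_{\ell-1}}$, then $\chi(\mathbb L_\ell(G))\le c$.*

*Proof.* By (i) and (ii), the $j$-arcs have a signed $m_{\ell-j}$-colouring for $j=1,\dots,\ell-1$. Now apply (iii). ∎

We have $\varphi(3)=6$, $\varphi(4)=27$ and $\varphi(6)=430$. Also $\binom{2m}m\ge3\cdot2^m$ for $m\ge4$, by induction on $m$. Hence
$$\varphi(m)\ge2^m\qquad(m\ge4).\tag{1}$$

For $\ell=2$ we need slightly better bounds in two small cases. The construction in the next lemma is from [7].

**Lemma 6.** *If $\chi(G)\le12$, then $\chi(\mathbb L_2(G))\le4$. If $\chi(G)\le55$, then $\chi(\mathbb L_2(G))\le5$.*

*Proof.* Suppose there are at least $\chi(G)$ maximal intersecting families of subsets of $[c]$. Give each vertex $v$ such a family $\mathcal F_v$, with different families at adjacent vertices. For each edge $e$ with ends $u,v$, maximality gives disjoint sets $S_{e,u}\in\mathcal F_u$ and $S_{e,v}\in\mathcal F_v$.

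Colour the 2-link with edges $e,f$ and middle vertex $v$ by an element of $S_{e,v}\cap S_{f,v}$. Two adjacent 2-links share an edge $e$ joining their middle vertices $u,v$. Their colours lie in the disjoint sets $S_{e,u}$ and $S_{e,v}$. Thus $\chi(\mathbb L_2(G))\le c$.

It remains to count families. An intersecting family with $2^{c-1}$ members is maximal.

For $c=4$, take all sets of size at least 3 and one set from each of the three complementary pairs of 2-sets. This gives 8 families. Taking all sets that contain a fixed element gives 4 more.

For $c=5$, let $E$ be the edge set of a star in $K_5$ with at least two edges. Take the members of $E$, together with all sets of size at least 3 that are not complements of members of $E$. This gives $5\cdot11=55$ families. ∎

**Lemma 7.** *Let $\ell\ge2$ and $t\ge5$, and suppose $\chi(\mathbb L_\ell(G))\ge t$. If $(\ell,t)=(2,5)$, then $\chi(G)\ge13$. Otherwise $\chi(G)>\ell\binom{t+1}2$.*

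*Proof.* Lemma 6 covers $(\ell,t)=(2,5)$ and $(2,6)$, since $2\binom72=42\le55$. In the other cases put $c=t-1$. By Corollary 5, it suffices to show that
$$2^{m_{\ell-1}}\ge\ell\binom{c+2}2.\tag{2}$$
The sequence $(m_j)$ is strictly increasing, so (2) for $\ell$ implies (2) for $\ell+1$. The base cases are as follows.

- For $c=4$ and $\ell=3$, we have $2^6\ge45$.
- For $c=5$ and $\ell=3$, we have $2^{27}\ge63$.
- For $c\ge6$ and $\ell=2$, we have $2^{a(c)}\ge2^c\ge(c+1)(c+2)$. ∎

### Proof of Theorem 3

Since $\mathbb P_\ell(G)\subseteq\mathbb L_\ell(G)$, it suffices to prove the upper bounds on $\chi(H)$ for $\mathbb L_\ell(G)$ and the lower bounds for $\mathbb P_\ell(G)$.

**(a)** For $c\ge5$ we have $m_1\ge4$, so (1) gives $2^{m_{\ell-1}}\ge T_{\ell-1}(a(c))$. Apply Corollary 5 and $a(c)\ge\frac25b(c)$.

**(b)** Fix a linear order on $V(G)$. Let $D_j$ be the digraph whose vertices are the $j$-arcs with increasing vertex sequence, with an edge $Q^-\to Q^+$ for each increasing $(j+1)$-arc $Q$. Then $D_0$ is an orientation of $G$. Increasing arcs are paths, so $D_\ell$ has a proper $c$-colouring.

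For any proper colouring $f$ of $D_{j+1}$, define
$$\partial f(B)=\{f(Q):Q\in V(D_{j+1}),\ Q^+=B\}\qquad(B\in V(D_j)).$$
If $Q,R\in V(D_{j+1})$ and $R^+=Q^-$, then $R\to Q$ in $D_{j+1}$. Hence
$$f(Q)\in\partial f(Q^+)\setminus\partial f(Q^-).\tag{3}$$
So $\partial f$ is proper, and $\chi(D_j)\le2^{\chi(D_{j+1})}$.

Now let $f$ be a $c$-colouring of $D_\ell$ and put $g=\partial f$. For $B\in V(D_{\ell-2})$, let $h(B)$ be the family of all subsets of members of $\partial g(B)$. For each $Q\in V(D_{\ell-1})$ we have $g(Q)\in h(Q^+)$. If also $g(Q)\in h(Q^-)$, then $g(Q)\subseteq g(R)$ for some edge $R\to Q$ of $D_{\ell-1}$, contrary to (3). Thus $h$ properly colours $D_{\ell-2}$ by down-closed families of subsets of $[c]$.

Hansel [3] proved that there are at most $3^{b(c)}$ such families. Since $3<2^{8/5}$,
$$\chi(G)\le T_{\ell-2}\big(3^{b(c)}\big)\le T_{\ell-1}\big(\tfrac85b(c)\big).$$

**(c)** We use $T_\ell(y)=T_{\ell-1}(2^y)$ and $b(c)=\Theta(2^c/\sqrt c)$. For a sufficiently large absolute constant $K$, the integer $c=\lceil y+\frac12\log_2y+K\rceil$ is at least 5 and satisfies $\frac25b(c)\ge2^y$. So (a) gives the upper bound.

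The lower bound is trivial if $y=1$. Otherwise $\chi(G)=T_\ell(y)$, and (b) with $c=\max\{\chi(H),1\}$ gives $2^y\le\frac85b(c)$. Hence $c\ge y+\frac12\log_2c-O(1)$, which implies $c\ge y+\frac12\log_2y-O(1)$.

**(d)** For $c=4$ we have $m_3=430\ge T_2(3)$, so (1) gives $m_j\ge T_{j-1}(3)$ for $j\ge3$. If $\ell\ge6$ and $\chi(G)\le T_{\ell-3}(3)$, Corollary 5 therefore gives a 4-colouring of $\mathbb L_{\ell-2}(G)$.

As in [6], give each $\ell$-link the colour of its middle $(\ell-2)$-segment. This colouring is proper. The middle segment of any neighbour of a link $L$ is one of the two end $(\ell-2)$-segments of $L$, so at most two colours appear on the neighbours of $L$. We can therefore recolour each link of colour 4 from $\{1,2,3\}$.

The second assertion follows from (b), since $\frac85b(3)<2^3$. ∎

## 4. Totally odd subdivisions

We use the following lemma, a special case of a theorem of Moore and West [9]. We include their short proof.

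**Lemma 8.** *Let $r\ge2$. If $F-e$ is $r$-colourable and $F$ is not, then $e$ lies in a cycle of length $qr+1$ for some $q\ge1$.*

*Proof.* Let $v,w$ be the ends of $e$, and colour $F-e$ properly with $\mathbb Z_r$. Then $v$ and $w$ have the same colour. Let $R$ be the set of vertices reachable from $v$ by paths in $F-e$ along which the colour increases by 1 at each step. Adding 1 to all colours in $R$ gives another proper colouring of $F-e$. Since $F$ is not $r$-colourable, $w\in R$. The corresponding path from $v$ to $w$ has length a positive multiple of $r$. Add $e$ to it. ∎

The next two propositions share the following setup.

**Setup.** Suppose $\chi(G)>k$. Replace $G$ by a minimal subgraph that is not $k$-colourable. This replaces $\mathbb P_\ell(G)$ by an induced subgraph, and makes $G$ simple. Fix a vertex $v$ and a $k$-colouring of $G-v$.

For a nonempty set $I\subseteq[k]$, let $G_I$ be the subgraph induced by $v$ and the vertices with colours in $I$. Then $G_I$ is not $|I|$-colourable, since otherwise $G$ would be $k$-colourable. Let $F_I$ be a minimal subgraph of $G_I$ that is not $|I|$-colourable. Since $G_I-v$ is $|I|$-colourable, $F_I$ contains $v$. By minimality, $F_I$ has minimum degree at least $|I|$. If $I$ and $J$ are disjoint, then $F_I$ and $F_J$ meet only in $v$.

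A *window* of a walk is a segment of length $\ell$, regarded as a link. If the walk repeats no edge, then windows in different positions have different edge sets. In that case the windows, taken in order, form a path in $\mathbb L_\ell(G)$.

**Proposition 9.** *Let $\ell\ge2$ and $t\ge3$. If $\chi(G)>\ell\binom{t+1}2$, then $\mathbb P_\ell(G)$ contains an induced totally odd subdivision of $K_t$.*

*Proof.* Use the setup with $k=\ell\binom{t+1}2=\ell t+\ell\binom t2$. Partition $[k]$ into a set $I_0$ of size $\ell t$ and sets $I_{ij}$ of size $\ell$, for $1\le i<j\le t$.

The simple graph $F_{I_0}$ has minimum degree at least $\ell t$. We can therefore greedily choose paths $A_1,\dots,A_t$ in it, each of length $\ell$, that start at $v$ and are otherwise vertex-disjoint. These paths will be the branch vertices of the subdivision.

*Case 1: $\ell$ is odd.* Let $F$ be the tree $A_1\cup\dots\cup A_t$. For $i<j$, the windows of $\bar A_iA_j$ form a path of length $\ell$ from $A_i$ to $A_j$ in $\mathbb P_\ell(F)$. Every $\ell$-path of $F$ other than $A_1,\dots,A_t$ lies in exactly one of the paths $\bar A_iA_j$, and so does every $(\ell+1)$-link of $F$. Thus $\mathbb P_\ell(F)$ is exactly $K_t$ with every edge replaced by a path of length $\ell$. It is an induced subgraph of $\mathbb P_\ell(G)$.

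*Case 2: $\ell$ is even.* Apply Lemma 8 with $r=\ell$ to an edge of $F_{I_{ij}}$ at $v$. This gives an odd cycle $C_{ij}\subseteq F_{I_{ij}}$ through $v$, of length greater than $\ell$. The paths $A_i$ and the cycles $C_{ij}$ pairwise meet only in $v$. Let
$$W_{ij}=\bar A_i\,C_{ij}\,A_j,$$
where $C_{ij}$ is traversed once, from $v$ to $v$.

The walk $W_{ij}$ repeats no edge. Its only repeated vertex is $v$, whose two occurrences are more than $\ell$ steps apart. So its windows are paths of $G$. They form a path $\Gamma_{ij}$ from $A_i$ to $A_j$ in $\mathbb P_\ell(G)$, of odd length $\ell+|E(C_{ij})|$.

Every internal vertex of $\Gamma_{ij}$ contains an edge of $C_{ij}$ and no edge of any other chosen cycle. Hence the paths $\Gamma_{ij}$ form a totally odd subdivision $\Gamma$ of $K_t$.

To see that $\Gamma$ is induced, let $X,Y\in V(\Gamma)$ be adjacent in $\mathbb P_\ell(G)$. Then there is a path $Z$ of length $\ell-1\ge1$ such that $X$ extends $Z$ by an edge at one end and $Y$ extends $Z$ by an edge at the other end.

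Suppose $Z$ contains an edge of some $C_{ij}$. Then $X$ and $Y$ are windows of $W_{ij}$ with $\ell-1$ common edges. They are therefore consecutive on $\Gamma_{ij}$.

Otherwise $Z$ lies in a single path $A_i$. The last edge of $A_i$ belongs to no vertex of $\Gamma$ except $A_i$, so $Z$ consists of the first $\ell-1$ edges of $A_i$. The vertices of $\Gamma$ containing $Z$ are $A_i$ and its neighbours in $\Gamma$. All of those neighbours extend $Z$ at $v$. Hence one of $X,Y$ is $A_i$, and again $XY$ is an edge of $\Gamma$. ∎

For $(\ell,t)=(2,5)$, Lemma 7 does not supply enough colours for this construction. We save colours by allowing the cycles to overlap.

**Proposition 10.** *Let $t\ge3$. If $\chi(G)\ge2t+2$, then $\mathbb P_2(G)$ contains a totally odd subdivision of $K_t$.*

*Proof.* Use the setup with $k=2t+1$, and let $I=\{t+1,\dots,2t+1\}$. Since $F_I$ has minimum degree at least $t+1$, we can choose in $F_I$ distinct neighbours $x_1,\dots,x_t$ of $v$, and for each $i$ a neighbour $y_i$ of $x_i$ outside $\{v,x_1,\dots,x_t\}$. The paths $A_i=(v,x_i,y_i)$ are pairwise edge-disjoint.

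For $1\le i<j\le t$, the graph $G_{\{i,j\}}$ is not bipartite. So it contains an odd cycle $C_{ij}$, necessarily through $v$. The path $C_{ij}-v$ has odd length and alternates between colours $i$ and $j$, so its ends have different colours. Traverse $C_{ij}$ so that it leaves $v$ to a vertex of colour $j$ and returns from a vertex of colour $i$.

The walk $\bar A_iC_{ij}A_j$ repeats no edge, and $G$ is simple. Its windows therefore form a path $\Gamma_{ij}$ from $A_i$ to $A_j$ in $\mathbb P_2(G)$, of odd length $2+|E(C_{ij})|$. Each internal vertex of $\Gamma_{ij}$ is one of the following:

- a path $(x_i,v,w)$, where $w$ has colour $j$;
- a path $(w,v,x_j)$, where $w$ has colour $i$;
- a path whose middle vertex is not $v$, and whose vertices other than $v$ use exactly the colours $i$ and $j$.

In each case the link determines the pair $\{i,j\}$, and it is not one of $A_1,\dots,A_t$. So the paths $\Gamma_{ij}$ form a totally odd subdivision of $K_t$. ∎

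### Proof of Theorem 1

The cases $t\le2$ are trivial. For $t=3$, take an odd cycle. For $t=4$, use the theorem of Thomassen [15] and Zang [16].

Let $t\ge5$. Since $H\subseteq\mathbb L_\ell(G)$, we have $\chi(\mathbb L_\ell(G))\ge t$. If $(\ell,t)\ne(2,5)$, Lemma 7 and Proposition 9 give an induced totally odd subdivision of $K_t$ in $\mathbb P_\ell(G)$. If $(\ell,t)=(2,5)$, Lemma 7 gives $\chi(G)\ge13$, and Proposition 10 gives a totally odd subdivision of $K_5$ in $\mathbb P_2(G)$. Since $\mathbb P_\ell(G)$ is an induced subgraph of $H$, the theorem follows. ∎

## 5. Induced subgraphs

An induced subgraph of $\mathbb L_\ell(G)$ need not contain the links used in Section 4, so Theorem 2 requires a different argument.

**Proposition 11.** *Let $\ell\ge2$ and $c\ge6$. If an induced subgraph $H$ of $\mathbb L_\ell(G)$ has no $K_{c,c}$ subgraph, then $\chi(H)\le c$.*

*Proof.* Call the $(\ell-1)$-links of $G$ *nodes*, and call the two orientations of a node its *sides*. The *ends* of an $\ell$-link $\{Q,\bar Q\}$ are the sides $Q^-$ and $(\bar Q)^-$. They belong to different nodes, because $\mathbb L_{\ell-1}(G)$ has no loops.

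Since $\ell\ge2$, two $\ell$-arcs $Q,R$ satisfy $Q\to R$ if and only if $Q^+=R^-$. Hence two $\ell$-links are adjacent if and only if an end of one is the reverse of an end of the other.

For a side $A$, let $V_A$ be the set of vertices of $H$ having $A$ as an end. The sets $V_A$ and $V_{\bar A}$ are disjoint. Since $H$ is induced, they are completely joined in $H$, so one of them has at most $c-1$ elements. At each node choose one side $A$ with $|V_A|\le c-1$ and call it *small*. Call the other side *large*.

We will assign a *palette*, a subset of $[c]$, to each side, so that:

- the two sides of each node have complementary palettes;
- the two ends of each vertex of $H$ have intersecting palettes.

Colouring each vertex of $H$ from the intersection of its two palettes then gives a proper $c$-colouring.

Define a digraph $D$ on the nodes. It has an edge from $x$ to $y$ if some vertex of $H$ has the small side of $x$ as one end and a side of $y$ as its other end. Then $D$ is loopless and has maximum outdegree at most $c-1$. Its underlying graph is thus $(2c-2)$-degenerate, and has a proper $(2c-1)$-colouring.

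*Case 1: $c\ge7$.* Here $a(c)\ge\binom{c-1}2\ge2c-1$. So we can choose $S_x\in\mathcal S_c$ for each node $x$, with different sets at nodes adjacent in $D$. Give the large side of $x$ the palette $S_x$, and the small side its complement. There are three possibilities for the ends of a vertex of $H$.

- Both are large. Then both palettes contain 1.
- Both are small. Then the palettes are $\lceil c/2\rceil$-subsets of $\{2,\dots,c\}$, so they intersect.
- One is the small side of $x$ and the other is the large side of $y$. Then $x$ and $y$ are adjacent in $D$, so $S_y\setminus S_x\ne\emptyset$.

*Case 2: $c=6$.* Now $D$ has an 11-colouring and $|\mathcal S_6|=10$. Treat ten colour classes as in Case 1. All their palettes have size 3. Call the nodes of the remaining class *exceptional*.

Let $x$ be exceptional. At most five vertices of $H$ have the small side of $x$ as an end. Their other ends belong to non-exceptional nodes, so they supply at most five palettes of size 3.

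We claim that some 2-subset of $[6]$ meets all of these palettes. The pairs disjoint from a given 3-set form a triangle in $K_6$. If at most five triangles covered the 15 edges of $K_6$, they would partition them. This is impossible because $K_6$ has odd degrees, which proves the claim.

Give the small side of $x$ such a 2-set as its palette, and the large side the complementary 4-set. A vertex of $H$ with an exceptional small end has intersecting palettes by construction. Any other vertex with an exceptional end has one palette of size 4 and another of size at least 3, and these intersect. The remaining vertices are handled as in Case 1. ∎

### Proof of Theorem 2

Let $H$ be an induced subgraph of $\mathbb L_\ell(G)$, and put $t=\chi(H)$. If $\ell=1$, then $H$ is the line graph of a multigraph, and [13] applies. If $t\le6$, then [14] applies.

Otherwise, Proposition 11 with $c=t-1$ shows that $H$ contains $K_{t-1,t-1}$. Contracting $t-2$ edges of a perfect matching of this subgraph gives a $K_t$-minor. ∎
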